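\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\GF}{\mathbb{F}}
\newcommand{\PG}[2]{\operatorname{PG}(#1,#2)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Four-groups of automorphisms of large subspace codes]{Four-groups of automorphisms of large subspace codes in the setting of a binary $\mathbf{q}$-analog of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the automorphism group of a binary subspace code of constant dimension $3$ in ambient dimension $7$, with minimum subspace distance $4$ and at least $329$ codewords, lies in one of $31$ conjugacy classes. This shortens the list of $33$ classes of Heinlein, Kiermaier, Kurz, and Wassermann by two Klein four-groups which their computer search left undecided. For codes with at least $333$, $340$, or $350$ codewords, the number of candidates drops from $31$ to $29$, $27$, or $23$, respectively.

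The new exclusions follow from upper bounds for four prescribed groups, which are proved without a computer.

\medskip

\noindent
\textbf{Keywords:} Finite projective spaces, constant dimension codes, subspace codes, automorphism groups, matrix pencils.\\
\textbf{MSC:} 51E20; 05B40, 94B65
\end{abstract}

\maketitle

\section{Introduction}
Subspace codes were proposed by K\"otter and Kschischang \cite{KK} for error correction in random linear network coding. A \emph{constant dimension code} is a set of $k$-dimensional subspaces of $\GF_q^n$, and the \emph{subspace distance} of two codewords $B$ and $B'$ is
\[
d_S(B,B')=2k-2\dim(B\cap B').
\]
The largest size of such a code with minimum distance $d$ is denoted by $A_q(n,d;k)$.

This paper is about the smallest open binary case, where $333\le A_2(7,4;3)\le 381$. From now on, a \emph{code} is a set of planes of $\PG{6}{2}$ no two of which share a line. A code of size $381$ would be a binary $q$-analog of the Fano plane. For $U\le\GL(7,2)$ we write $A_2(7,4;3;U)$ for the largest size of a $U$-invariant code.

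The lower bound $333$ is due to Heinlein, Kiermaier, Kurz, and Wassermann \cite{HKKW}. They found it in a search through the subgroups of $\GL(7,2)$, which left $33$ conjugacy classes of groups $U$ for which $A_2(7,4;3;U)\ge329$ could not be ruled out. We keep their names $G_{n,m}$ for these groups, where $n$ is the order. Some of the groups do admit a code of size $329$. For the others, the integer linear program describing the invariant codes was too hard to solve.

We treat the four groups $G_{4,1},\dots,G_{4,4}$. Each of them acts trivially on a subspace and on the corresponding quotient space. This allows us to replace the integer linear program by a small system of inequalities on the quotient, whose integer solutions can be studied by hand. Our results are:

\begin{theorem}\label{thm_list}
Let $C$ be a set of at least $329$ planes of $\PG{6}{2}$, no two of which share a line. Then $\Aut(C)$ is conjugate to one of the $31$ groups named in Appendix~\ref{app_list}. Their orders, with multiplicities written as exponents, are $1^1 2^1 3^2 4^5 5^1 6^3 7^2 8^{11} 9^2 12^1 14^1 16^1$. The pointwise stabilizer of any solid in $\Aut(C)$ has order at most $2$. Only $29$ of the groups remain if $|C|\ge333$, only $27$ if $|C|\ge340$, and only $23$ if $|C|\ge350$.
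\end{theorem}

\begin{theorem}\label{thm_bounds}
We have
\begin{align*}
A_2(7,4;3;G_{4,1})&\le 327, & A_2(7,4;3;G_{4,2})&\le 325,\\
A_2(7,4;3;G_{4,3})&\le 349, & A_2(7,4;3;G_{4,4})&\le 339.
\end{align*}
\end{theorem}

The proof of Theorem~\ref{thm_bounds} is computer-free. Theorem~\ref{thm_list} combines it with the computational results of \cite{HKKW}. We do not improve the bounds on $A_2(7,4;3)$ itself.

Section~\ref{sec_previous} states the earlier results that we use. Section~\ref{sec_prelim} gives normal forms for the four groups and deduces Theorem~\ref{thm_list} from Theorem~\ref{thm_bounds}. The counting method is set up in Section~\ref{sec_counting} and applied to $G_{4,1}$ and $G_{4,2}$ in Section~\ref{sec_solid}. The groups $G_{4,3}$ and $G_{4,4}$ are treated in Section~\ref{sec_plane}, and Section~\ref{sec_conclusion} discusses what remains open. The appendices match our normal forms with the matrices of \cite{HKKW} and name the remaining groups.

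\section{Previous work}\label{sec_previous}
Kohnert and Kurz \cite{KoKu} obtained a code of size $304$ by prescribing automorphisms, and Braun and Reichelt \cite{BR} reached $329$. Algebraic constructions of codes of size $329$ are given in \cite{LH,HK}. The size $333$ of \cite{HKKW} is still the record, see \cite{Kurz26}. A code of size $381$ has at most two automorphisms \cite{BKN,KKW}.

For codes of size $329$ and above, the strongest restriction on automorphisms that we know of is the following.

\begin{fact}[{\cite[Theorem 1, Sections 5 and 6, Appendix A]{HKKW}}]\label{fact}
If $A_2(7,4;3;U)\ge329$, then $U$ is conjugate to one of the $33$ groups $G_{n,m}$ in \cite[Appendix B]{HKKW}. Furthermore, $A_2(7,4;3;G_{16,1})=329$ and $A_2(7,4;3;G_{14,1})\le332$.
\end{fact}

Several ideas in our proofs have been used before. The subspaces fixed by an involution are studied in \cite{BKN}. Sorting the codewords by their intersection with a special solid, and counting the lines disjoint from it, is the approach of \cite{LH,HK}. Summing incidence conditions over classes of subspaces is the idea of a tactical decomposition, see \cite{NP}. Lemma~\ref{lem_parity} rests on the simplest case of the divisibility property of the holes of a partial spread, see \cite{HKK}.

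\section{Preliminaries}\label{sec_prelim}
Let $V=\GF_2^7$. Points, lines, planes, and solids are subspaces of dimension $1$, $2$, $3$, and $4$, and we identify a point with its nonzero vector. Let $S\le V$ and $W=V/S$, and denote images in $W$ by a bar. The \emph{fiber} over a point $w$ of $W$ is the set of all $v\in V$ with $\bar v=w$. The \emph{type} of a plane $B$ is the pair $(\bar B,B\cap S)$.

A two-dimensional space $T$ of linear maps $W\to S$ defines the four-group
\[
U_T=\{v\mapsto v+t(\bar v)\mid t\in T\}\le\GL(V).
\]
For $w\in W$ we put $T(w)=\{t(w)\mid t\in T\}$. We consider the following spaces, where $\Tr$ is the trace from $\GF_4$ to $\GF_2$.
\begin{itemize}
\item[$T_1$:] $W$ and $S$ are the spaces of homogeneous polynomials of degree $2$ and $3$ in $\GF_2[x,y]$, and $T_1$ consists of the multiplications by linear forms.
\item[$T_2$:] $W=\GF_4\times\GF_2$, $S=\GF_4^2$, and $t(u,\varepsilon)=(tu,\varepsilon t)$ for $t\in\GF_4$.
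\item[$T_3$:] $W=\GF_4^2$, $S=\GF_4\times\GF_2$, and $t(u,u')=(tu,\Tr(tu'))$ for $t\in\GF_4$.
\item[$T_4$:] $W=\GF_2^4$, $S=\GF_2^3$, and $T_4$ is spanned by the two maps deleting the first and the last coordinate.
\end{itemize}

\begin{lemma}\label{lem_identify}
For $1\le i\le4$, the group $G_{4,i}$ is conjugate to $U_{T_i}$. Each of $G_{8,2}$, $G_{8,3}$, and $G_{8,9}$ contains a conjugate of $U_{T_3}$, and $G_{8,10}$ contains a conjugate of $U_{T_4}$.
\end{lemma}

This is verified in Appendix~\ref{app_identify}.

\begin{proof}[Proof of Theorem~\ref{thm_list}, assuming Theorem~\ref{thm_bounds}]
Theorem~\ref{thm_bounds} removes $G_{4,1}$ and $G_{4,2}$ from the list in Fact~\ref{fact}. For $|C|\ge333$, Fact~\ref{fact} removes $G_{14,1}$ and $G_{16,1}$. By Theorem~\ref{thm_bounds} and Lemma~\ref{lem_identify}, the groups $G_{4,4}$ and $G_{8,10}$ drop out for $|C|\ge340$, and $G_{4,3}$, $G_{8,2}$, $G_{8,3}$, $G_{8,9}$ drop out for $|C|\ge350$.

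A group of order greater than $2$ has a subgroup of order $4$ or of odd prime order. Apart from $G_{4,1}$ and $G_{4,2}$, the groups of these orders in \cite[Appendix B]{HKKW} have fixed spaces of dimension at most $3$. This proves the statement on solids.
\end{proof}

From now on, $C$ is a $U_T$-invariant code.

\begin{lemma}\label{lem_types}
Let $B\in C$.
\begin{enumerate}
\item If $B$ has type $(Z,P)$ with a point $P$, then for each $t\in T$ the subspace $\{w\in Z\mid t(w)\in\langle P\rangle\}$ is $Z$ or $0$.
\item If $B$ has type $(w,\ell)$ with a line $\ell$, then $T(w)\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subspace $\{v\in B\mid t(\bar v)\in B\}$ contains $B\cap S$. It lies both in $B$ and in the image of $B$ under $v\mapsto v+t(\bar v)$. So it equals $B$ or has dimension at most $1$.
\end{proof}

\section{Counting orbits relative to a fixed solid}\label{sec_counting}
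In this section $T\in\{T_1,T_2\}$. Then $S$ is a solid, the points and lines of $W$ form a Fano plane, and every nonzero $t\in T$ is injective. In particular, $T(w)$ is a line of $S$ for each point $w$ of $W$.

By Lemma~\ref{lem_types}, a codeword of type $(Z,P)$ can exist only if $P\notin T(w)$ for all points $w\in Z$. In this case we call $Z$ and $P$ \emph{compatible}. The codewords meeting $S$ in at most a point lie in orbits of length $4$. Let $N$ be the number of orbits of codewords disjoint from $S$, let $m(Z,P)$ be the number of orbits of codewords of type $(Z,P)$, and put
\[
j(Z)=\sum_P m(Z,P),\qquad J=\sum_Z j(Z),\qquad \mu=\max_Z j(Z).
\]
We say that an orbit of type $(Z,P)$ \emph{belongs to} $P$, \emph{lies on} $Z$, and \emph{passes through} the three points of $Z$.

\begin{lemma}\label{lem_size}
If $\nu$ is the number of distinct lines $T(w)$, then $|C|\le4(N+J)+\nu$.
\end{lemma}
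\begin{proof}
It suffices to show that a codeword meeting $S$ in at least a line contains some $T(w)$. If the intersection is a line, this is Lemma~\ref{lem_types}. For a plane $B\le S$, the condition $T(w)\le B$ amounts to two linear equations for $w\in W$, so it has a nonzero solution.
\end{proof}

\subsection{Cells and halves}
Fix a point $w$ of $W$. Its fiber consists of four cosets of $T(w)$, which we call \emph{cells}. The group $U_T$ acts regularly on each cell. For each of the three planes $e$ with $T(w)\le e\le S$, the fiber also splits into two cosets of $e$, the \emph{$e$-halves}.

An orbit of codewords disjoint from $S$ meets the fiber in one cell. An orbit of type $(Z,P)$ with $w\in Z$ meets it in one $e$-half, where $e=T(w)+\langle P\rangle$. In both cases every point of that cell or half is on exactly one codeword of the orbit. In the second case the orbit covers all lines joining $P$ to the half. This shows:

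\begin{lemma}\label{lem_two}
At most two orbits belonging to the same point $P$ pass through $w$. If there are two, they occupy complementary halves. In particular, $m(Z,P)=2$ implies $m(Z',P)=0$ for all $Z'\ne Z$.
\end{lemma}

For a cell $X$ and a line $Z\ni w$, let $k(X)$ count the orbits of codewords disjoint from $S$ that occupy $X$, and let $j_Z(X)$ count the orbits on $Z$ that occupy $X$. A point of $X$ is on $16$ lines with image $Z$. The number of these lines not contained in a codeword is
\begin{equation}\label{eq_cell}
u_Z(X)=16-k(X)-2j_Z(X)\ge0 .
\end{equation}
Summing over the four cells gives
\begin{equation}\label{eq_line}
N+4j(Z)+\sum_X u_Z(X)=64 .
\end{equation}

Now choose an $e$-half $h$. Among the orbits on $Z$ belonging to points of $e$, let $s(Z)$ be the number occupying $h$ minus the number occupying the other $e$-half. An orbit on $Z$ belonging to a point outside $e$ occupies exactly one cell of $h$. Hence
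\begin{equation}\label{eq_half}
\sum_{X\subseteq h}k(X)+2\bigl(j(Z)+s(Z)\bigr)\le32 .
\end{equation}
Add the corresponding inequality for the other $e$-half and a line $Z'\ni w$. As the two halves can be exchanged, we obtain
\begin{equation}\label{eq_pair}
N+2j(Z)+2j(Z')+2\,|s(Z)-s(Z')|\le64 .
\end{equation}

\subsection{Consequences of $N+J\ge81$}\label{subsec_81}
Our goal is $N+J\le80$, so assume $N+J\ge81$. By \eqref{eq_line},
\begin{equation}\label{eq_J}
J\ge17+4\mu ,
\end{equation}
and $J\le7\mu$ gives $\mu\ge6$.

Suppose that $\mu=6$. Then either $j(Z)=6$ for all seven lines and $N\in\{39,40\}$, or one line has $j(Z)=5$, the other six have $j(Z)=6$, and $N=40$. In both cases \eqref{eq_pair} yields
\begin{equation}\label{eq_six}
|s(Z)-s(Z')|\le12-j(Z)-j(Z') .
\end{equation}

\begin{lemma}\label{lem_parity}
Suppose that $N\ge39$ and that $j(Z)=6$ for all three lines $Z$ through $w$. Then for each of them the vector $\sigma_Z=\sum_P m(Z,P)\,P$ lies in $T(w)$.
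\end{lemma}
\begin{proof}
By \eqref{eq_line} we have $\sum_Xu_Z(X)\le1$, and by \eqref{eq_cell} we have $u_Z(X)\equiv k(X)\pmod 2$. So $u_Z(X)$ and $j_Z(X)$ do not depend on the line $Z\ni w$, and $u_Z(X)=0$ for at least three cells.

Let $\pi(X)\in S$ be the sum of the vectors $P$ over all orbits of type $(Z,P)$, $Z\ni w$, that occupy $X$. Suppose $u_Z(X)=0$ and take $v\in X$. In $V/\langle v\rangle$, the codewords through $v$ meeting $S$ in at most a point become lines. They cover each of the $48$ points outside the image of $S$ exactly once. These $48$ vectors sum to zero, and so do the three vectors of each line. Therefore $\pi(X)=0$. Each orbit contributes to $\pi$ at two cells, so $\sum_X\pi(X)=0$, and $\pi$ vanishes on the fourth cell as well.

Let $h$ be an $e$-half. Then
\[
0=\sum_{X\subseteq h}\pi(X)=\sum_{Z\ni w}\ \sum_{P\notin e}m(Z,P)\,P .
\]
Reducing modulo $e$, we see that the three numbers $\sum_{P\notin e}m(Z,P)$ have an even sum. They have the same parity, namely that of $\sum_{X\subseteq h}j_Z(X)$. So each is even, which means $\sigma_Z\in e$. The three planes $e$ intersect in $T(w)$.
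\end{proof}

\section{Groups fixing a solid pointwise}\label{sec_solid}
In Lemma~\ref{lem_size} we have $\nu=7$ for $T_1$ and $\nu=5$ for $T_2$. So the first two bounds of Theorem~\ref{thm_bounds} follow from $N+J\le80$. In both subsections we assume $N+J\ge81$ and derive a contradiction.

\subsection{The group $G_{4,2}$}
Let $T=T_2$, let $Z_0=\GF_4\times\{0\}$, and let $w_1,\dots,w_4$ be the points outside $Z_0$. The line $L_0=T(w)$ is the same for all points $w\in Z_0$. Together with the lines $L_i=T(w_i)$ it partitions the points of $S$. The points of $L_0$ are compatible with no line. For $i\ge1$, a point $P\in L_i$ is compatible with $Z_0$ and with the three sides of the triangle $\{w_1,\dots,w_4\}\setminus\{w_i\}$. Thus each line $Z\ne Z_0$ is compatible with six points.

By Lemma~\ref{lem_two}, at most three orbits belonging to $P$ lie on the sides of its triangle, with equality only if there is one on each side. Hence $J\le36+\mu$, and \eqref{eq_J} gives $\mu=6$. So at least $35$ orbits lie on the lines $Z\ne Z_0$, and at most one point has fewer than three such orbits. If $m(Z,P)=2$ for some $Z\ne Z_0$, the other five points compatible with $Z$ would raise $j(Z)$ to $7$. Consequently $m(Z,P)\le1$ for $Z\ne Z_0$, and $j(Z)=6$ means that $m(Z,P)=1$ for all six compatible points.

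For a plane $e$ with $L_0\le e\le S$, let $c(e)=\sum_{P\in e}m(Z_0,P)$. The three numbers $c(e)$ sum to $j(Z_0)\in\{5,6\}$. For a point $w\in Z_0$, let $Z'$ and $Z''$ be the other lines through $w$. The set $e\setminus L_0$ has one point on each $L_i$. Two of these four points are compatible with $Z'$, and the other two with $Z''$.

Call $w$ \emph{regular} if $j(Z')=j(Z'')=6$. At least two points of $Z_0$ are regular, so $c(e)\le4$ by Lemma~\ref{lem_two}. We claim that, for every half over a regular point,
\begin{equation}\label{eq_regular}
s(Z')=s(Z'')=0\qquad\text{and}\qquad |s(Z_0)|\le6-j(Z_0).
\end{equation}
Indeed, $s(Z')=s(Z'')\in\{0,\pm2\}$ by \eqref{eq_six}. If the common value is $2$, then each point of $e\setminus L_0$ has an orbit on $Z'$ or $Z''$ occupying $h$. Lemma~\ref{lem_two} gives $s(Z_0)\le0$, contrary to \eqref{eq_six}. The value $-2$ is symmetric. The second assertion now follows from \eqref{eq_six}.

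There are four subspaces $H$ with $H\cap S=e$ and $\bar H=Z_0$. Each contains one $e$-half over every point of $Z_0$, and any two of them share a half. Since $T(w)\le e$ for $w\in Z_0$, each orbit counted by $c(e)$ lies in one of these subspaces.

Suppose that $c(e)=2$. Then the two orbits occupy the same half $h$ over some $w\in Z_0$, so $s(Z_0)=2$. By \eqref{eq_regular}, $w$ is not regular, say $j(Z'')=5$ and $j(Z_0)=j(Z')=6$. Now \eqref{eq_six} gives $s(Z')=2$. By Lemma~\ref{lem_two}, the two orbits on $Z_0$ belong to the two points of $e$ compatible with $Z''$, and therefore $s(Z'')\le0$. This contradicts \eqref{eq_six}.

So $c(e)\in\{0,1,3,4\}$ for all $e$. If $j(Z_0)=6$, then every $c(e)$ is even by \eqref{eq_regular}, and their sum cannot be $6$. Hence $j(Z_0)=5$, $N=40$, all points of $Z_0$ are regular, and $c(e)=1$ for some $e$. Let $H$ be the subspace containing the orbit counted by $c(e)$. It has $64$ lines with image $Z_0$, and we count how many of them are covered.

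By \eqref{eq_half} and \eqref{eq_regular}, each $e$-half over a point of $Z_0$ is met by at most $80$, hence by exactly $80$, of the $160$ codewords disjoint from $S$. Each of these codewords meets $H$ in a point or a line. If $r$ of them meet it in a line, then $3r+(160-r)=3\cdot80$, so $r=40$. The orbit counted by $c(e)$ covers $16$ more lines. Each of the $16$ codewords in the other four orbits on $Z_0$ covers one. This gives $72>64$ lines, a contradiction. \qed

\subsection{The group $G_{4,1}$}
Let $T=T_1$. Put $z=x+y$ and $q=x^2+xy+y^2$, and let $I,I'$ be the two irreducible cubic forms. Note that $I+I'=xyz$. The group $\GL(2,2)$ permutes $x,y,z$ arbitrarily, and all definitions and statements below also apply after such a permutation. The seven lines of $W$ are
\[
R=\{x^2,y^2,z^2\},\qquad M_x=\{x^2,xy,xz\},\qquad Q_x=\{x^2,yz,q\},
\]
and $M_y,M_z,Q_y,Q_z$. A cubic form $P$ is compatible with $Z$ if and only if no form on $Z$ divides $P$. This gives the following table.
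\[
\begin{array}{c|c|c|c}
P & \text{number of such points} & \text{compatible lines} & \text{capacity}\\\hline
xyz & 1 & R & 2\\
xy^2 & 6 & Q_x,\ M_z & 2\\
x^3 & 3 & M_y,\ M_z,\ Q_y,\ Q_z & 4\\
xq & 3 & R,\ M_x,\ M_y,\ M_z & 4\\
I & 2 & \text{all} & 4
\end{array}
\]
By Lemma~\ref{lem_two}, the capacity of $P$ is an upper bound for $\sum_Zm(Z,P)$. We call the difference the \emph{loss} of $P$. The losses sum to $46-J$, so \eqref{eq_J} gives $\mu\in\{6,7\}$.

Let $e_x$ be the plane of cubic forms divisible by $x$. It contains $T(w)$ for all $w\in M_x$. Its only point compatible with $M_x$ is $xq$, and its only points compatible with $R$ are $xq$ and $xyz$.

\medskip
\noindent\textbf{The case $\mu=6$.}
The total loss is at most $5$. Call a line $Z$ \emph{full} if $j(Z)=6$. At most one line is not full, so Lemma~\ref{lem_parity} applies to at least two points of each full line. If $M_x$ is full, we get $\sigma_{M_x}\in e_x$. Since $j(M_x)$ is even, $m(M_x,xq)$ is then even.

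Let $Z\in\{R,Q_x,Q_y,Q_z\}$ be full. The forms on $Z$ are pairwise coprime, so the three lines $T(w)$, $w\in Z$, are pairwise disjoint. Thus $\sigma_Z=0$, and the six points compatible with $Z$ form two disjoint lines of $S$. It follows that the parity of $m(Z,P)$ is constant on each of these two lines. As $j(Z)=6$, the six numbers $m(Z,P)$ are either all equal to $1$ or all even. We call $Z$ \emph{odd} or \emph{even} accordingly.

If $P$ has the form $x^3$ or $xq$, and $m(Z,P)$ is even for $r$ of its four compatible lines, then $P$ has loss at least $\min\{r,2\}$ by Lemma~\ref{lem_two}. Let $\Lambda$ be the sum of the losses of $xyz$, $xq$, $yq$, $zq$, and let $f\ge2$ be the number of full lines among $M_x,M_y,M_z$. We obtain:
\begin{itemize}
\item If $R$ is not full, then $\Lambda\ge f=3$.
\item If $R$ is odd, then $\Lambda\ge1+f$, because $xyz$ has loss $1$.
\item If $R$ is even, then $\Lambda\ge3+f$.
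\end{itemize}
In all cases $\Lambda\ge3$.

Suppose that $Q_x$ is even. Then $y^3$ and $z^3$ have positive loss. Moreover, $m(Q_x,P)=2$ for three points $P$. One of them is among $y^3,z^3,I,I'$ and has loss $2$. The losses of these four points sum to at least $3$, so the total loss is at least $6$, which is impossible.

Hence every full line among $Q_x,Q_y,Q_z$ is odd. These lines pass through $q$, so by Lemma~\ref{lem_two} they cannot all carry an orbit belonging to $I$. Say $Q_x$ is not full. Then $f=3$, and the lines $R,Q_y,Q_z$ are odd. The points $xyz,xq,yq,zq$ have loss at least $1$ each.

Each of the eight points
\[
y^3,\quad z^3,\quad yq,\quad zq,\quad yz^2,\quad zy^2,\quad I,\quad I'
\]
is compatible with $M_x$. Since $j(M_x)=6$, at least two of them have no orbit on $M_x$. Each such point adds $1$ to the loss counted so far. For the first four this follows from the bound $\min\{r,2\}$. The points $yz^2$ and $zy^2$ have only one orbit off $M_x$. The points $I$ and $I'$ have orbits on $R,Q_y,Q_z$, so a fourth orbit could only lie on $M_x$. The total loss is at least $6$, a contradiction.

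\medskip
\noindent\textbf{The case $\mu=7$.}
Here $J\in\{45,46\}$ and $N\ge35$. After deleting an orbit if necessary, we have $J=45$, $N\ge35$, and $j(Z)\le7$ for all $Z$. Only these properties are used below. Now call $Z$ \emph{full} if $j(Z)=7$. Since $\sum_Z(7-j(Z))=4$, at least three lines are full. By \eqref{eq_pair},
\begin{equation}\label{eq_seven}
|s(Z)-s(Z')|\le14-j(Z)-j(Z') .
\end{equation}

One point $P^*$ has loss $1$, and all others have loss $0$. The orbits belonging to a point $P$ of capacity $4$ therefore lie on three or four distinct lines, no three of which are concurrent. These lines miss a unique point of $W$. For $P=I$ and $P=I'$ we call that point \emph{omitted} by $P$. If $P^*$ has capacity $4$, let $Z^*$ be the fourth line that avoids the point missed by its three lines. If $P^*$ has capacity $2$, let $Z^*$ be the line carrying its only orbit.

Let $Z$ be a full line and $w\in Z$. Call a plane $e\ge T(w)$ of $S$ \emph{odd for $Z$} if $\sum_{P\in e}m(Z,P)$ is odd. As $j(Z)=7$, such a plane exists. For any such plane we can choose the $e$-half so that $s(Z)\ge1$. Then \eqref{eq_seven} gives $s(Z')\ge j(Z')-6$ for all three lines $Z'\ni w$, that is,
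\[
\sum_{Z'\ni w}\bigl(j(Z')-s(Z')\bigr)\le18 .
\]
Every orbit through $w$ contributes a nonnegative amount to the left side. Two orbits belonging to the same point contribute $2$ together, by Lemma~\ref{lem_two}. An orbit belonging to a point outside $e$ contributes $1$. Hence:
\begin{itemize}
\item[(A)] If $w$ is on a full line $Z$, then at most nine points have two orbits through $w$. If there are nine, then all further orbits through $w$ belong to points of $e$, for every plane $e\ge T(w)$ that is odd for $Z$.
\end{itemize}
If $xy$ is not omitted, then each of the ten points $x^3$, $y^3$, $z^3$, $xq$, $yq$, $zq$, $zx^2$, $zy^2$, $I$, $I'$ has two orbits through $xy$. The only possible exception is $P^*$, which has just one if $xy\in Z^*$. So (A) implies:
\begin{itemize}
\item[(B)] If $xy$ is on a full line $Z$ and is not omitted, then $xy\in Z^*$, and $P^*$ lies in every plane $e\ge T(xy)$ that is odd for $Z$.
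\end{itemize}

\emph{Step 1: $R$ is not full.}
Otherwise $m(R,xyz)=2$, and each of $xq,yq,zq,I,I'$ has an orbit on $R$. Take the $e_x$-half over $x^2$ occupied by the orbit of type $(R,xq)$. Then $s(R)=1$. If $m(M_x,xq)=1$, then $s(M_x)=-1$, and \eqref{eq_seven} gives $j(M_x)\le5$. This applies to at least two of the lines $M_x,M_y,M_z$, say to $M_y$ and $M_z$. So $j(M_y)=j(M_z)=5$ and all other lines are full. In particular $m(M_x,xq)=0$, which means $(Z^*,P^*)=(M_x,xq)$. Now two cubes and $xq,yq,zq$ account for all five orbits on each of $M_y$ and $M_z$. Hence both $I$ and $I'$ omit $M_y\cap M_z=yz$. Then $j(Q_x)\le6$, although $Q_x$ is full.

\emph{Step 2: $M_x$ is not full.}
Suppose it is. We first show that both $xy$ and $xz$ are omitted.

Let $Z^*=M_x$ and $w\in\{xy,xz\}$. If $P^*\ne xq$, then $e_x$ is odd for $M_x$ and does not contain $P^*$. If $P^*=xq$, then $e_x$ is not odd for $M_x$, and it is the only plane through $T(w)$ containing $P^*$. In both cases (B) shows that $w$ is omitted.

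Let $Z^*\ne M_x$. Then one of $xy,xz$ is not on $Z^*$ and is omitted by (B). If the other is not omitted, it lies on $Z^*$. Then $Z^*\ne R$, and so $j(R)\ge6$. But for the $e_x$-half over $x^2$ occupied by the orbit of type $(M_x,xq)$ we have $s(M_x)=1$ and $s(R)=-1$, contrary to \eqref{eq_seven}.

So we may name the irreducible cubics such that $I$ omits $xz$ and $I'$ omits $xy$. Neither point is on $R$, and $R$ is not full, so $Z^*=R$. By (B), no line through $yz$ is full. As there are at least three full lines, $Q_y$ and $Q_z$ are full. The orbits on $Q_y$ then belong to $x^3,z^3,I'$ (one each) and to $yx^2,yz^2$ (two each). Those on $Q_z$ belong to $x^3,y^3,I$ (one each) and to $zx^2,zy^2$ (two each). The three cubes are congruent modulo $T(q)$, while $I$ and $I'$ are not. So $T(q)+\langle I\rangle$ is odd for $Q_z$ but not for $Q_y$. This contradicts \eqref{eq_seven}, which gives $s(Q_y)=s(Q_z)$.

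\emph{Step 3.}
By Steps 1 and 2, the lines $Q_x,Q_y,Q_z$ are full, so $21$ orbits pass through $q$. Only eleven points are compatible with one of these lines. Hence ten points have two orbits through $q$, contrary to (A). \qed

\section{Groups fixing a plane pointwise}\label{sec_plane}
Now let $T\in\{T_3,T_4\}$, so that $S$ is a plane and $\dim W=4$. Every nonzero $t\in T$ is surjective, and its kernel is a point $k_t$. For a point $P$ of $S$, the preimage $L_t(P)=t^{-1}(\langle P\rangle)$ is a line through $k_t$. If two of the three lines $L_t(P)$ share a point $w$, then $T(w)\le\langle P\rangle$, so $w$ is one of the points $k_t$. Hence these lines are pairwise disjoint unless $P=T(k_t)$ for some $t$.

We use three standard facts on $\PG{3}{2}$. Any set of pairwise disjoint lines extends to a spread. Exactly two lines are disjoint from three given pairwise disjoint lines, and they complete these to a spread. Every plane contains exactly one line of a given spread.

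In this section we count codewords instead of orbits. For a plane $E$ of $W$, let $n(E)$ be the number of codewords disjoint from $S$ with image $E$. For a line $Z$ of $W$, let $b(Z)$ be the number of codewords meeting $S$ in a point with image $Z$. There are $64$ lines with image $Z$, so
\begin{equation}\label{eq_64}
\sum_{E\ge Z}n(E)+4b(Z)\le64 .
\end{equation}

By Lemma~\ref{lem_types}, if a codeword has type $(Z,P)$, then each line $L_t(P)$ equals $Z$ or is disjoint from $Z$. For each point $w\in Z$, the codeword contains one of the four lines joining $P$ to the fiber over $w$. So there are at most four codewords of each type. If $Z$ is disjoint from all three lines $L_t(P)$, the orbit of the codeword has length $4$ and covers all these joining lines. In that case every codeword of type $(Z',P)$ outside this orbit has $Z'\cap Z=0$.

\subsection{The group $G_{4,4}$}
Let $T=T_4$. The points $k_t$ are $1000$, $0001$, $1111$, and the points $T(k_t)$ are $100$, $001$, $111$.

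For $P=100$, the lines $L_t(P)$ join $1000$ to $0100$, $0001$, and $1111$. They are concurrent and not coplanar, and the same holds for $P=001$ and $P=111$. So the image $Z$ of a codeword of type $(Z,P)$ is disjoint from all three. All such $Z$ lie in the unique plane through the common point that contains none of the three lines. Any two of them meet, so at most four codewords meet $S$ exactly in $P$.

For each of the other four points $P$, the possible images $Z$ belong to a spread. Let $b_P$ be the number of codewords meeting $S$ exactly in $P$. Summing \eqref{eq_64} over the spread gives $\sum_En(E)+4b_P\le320$. Averaging over the four points, we get $\sum_En(E)+\sum_Pb_P\le320$.

At most seven codewords contain a line of $S$. Altogether $|C|\le320+3\cdot4+7=339$. \qed

\subsection{The group $G_{4,3}$}
Let $T=T_3$. The points $k_t$ form the line $D=\{0\}\times\GF_4$. With $P_0=(0,1)$ we have $T(k_t)=P_0$ and $L_t(P_0)=D$ for all $t\ne0$. The lines $Z_\alpha=\{(u,\alpha u)\mid u\in\GF_4\}$, $\alpha\in\GF_4$, complete $D$ to a spread. For a point $w\in Z_\alpha$ we have $T(w)=\{(c,\Tr(\alpha c))\mid c\in\GF_4\}$. So for $P\ne P_0$, the two lines disjoint from all $L_t(P)$ are of the form $Z_\alpha$.

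Therefore the codewords meeting $S$ in a point fall into four classes:
\begin{itemize}
\item $b_0$ codewords of types $(Z_\alpha,P)$ with $P\ne P_0$,
\item $b_1$ codewords of types $(Z,P_0)$ with $Z\cap D=0$,
\item $b_2$ codewords of the $18$ types $(L_t(P),P)$ with $P\ne P_0$,
\item $b(D)$ codewords of type $(D,P_0)$.
\end{itemize}
Let $n'$ be the sum of $n(E)$ over the planes not containing $D$, and $n''$ the sum over the planes containing $D$. The distinct images of the codewords counted by $b_1$ are pairwise disjoint, so they lie in a spread containing $D$. Sum \eqref{eq_64} over the four lines $Z_\alpha$, over the four lines other than $D$ of the latter spread, and over the $18$ lines meeting $D$ in a point. This gives
\[
n'+4b_0\le256,\qquad n'+4b_1\le256,\qquad 3n'+6n''+4b_2\le1152 .
\]
Adding these inequalities with weights $\frac14,\frac14,\frac16$, we obtain
\begin{equation}\label{eq_tau}
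n'+n''+b_0+b_1+b_2\le320+\tfrac13b_2 .
\end{equation}

Consider a codeword of type $(w,\ell)$ with a line $\ell$, and let $P\in\ell$. If $w\in D$, then $w=k_t$ for some $t$. If $w\notin D$, then $\ell=T(w)$. In both cases $w$ lies on one of the lines $L_t(P)$. The codeword covers two of the four lines joining $P$ to the fiber over $w$. So at most two codewords have type $(L_t(P),P)$ for this $t$.

Let $r$ be the number of points $P\ne P_0$ on the lines $\ell$ that occur. Then $b_2\le72-2r$. Each point $P\ne P_0$ is on two lines of $S$ missing $P_0$, so at most $2r/3$ of the lines $\ell$ miss $P_0$. By \eqref{eq_tau}, there are at most $344$ codewords apart from those of type $(D,P_0)$ and those containing a line of $S$ through $P_0$.

These remaining codewords number at most five. If some $\ell$ contains $P_0$, then $b(D)\le2$, and there are three lines of $S$ through $P_0$. Otherwise $b(D)\le4$, and only $S$ itself can be added. Hence $|C|\le349$. This completes the proof of Theorem~\ref{thm_bounds}. \qed

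\section{Conclusions}\label{sec_conclusion}
We have shown that the groups $G_{4,1}$ and $G_{4,2}$ admit no code of size $329$, so they can be dropped from any search for a code larger than the known ones. Six further groups are excluded for codes of size at least $350$.

The group $G_{4,3}$ cannot be removed at the threshold $329$. If $g$ and $h$ are the generators of $G_{16,1}$ printed in \cite{HKKW}, then $g^2h^2$ and $gh^{-1}$ are the first two generators of $G_{8,2}$. These generate a conjugate of $G_{4,3}$, and hence
\[
329\le A_2(7,4;3;G_{4,3})\le349 .
\]
We could not decide whether $G_{4,4}$ admits a code of size $329$. The exact list of the groups that do remains unknown, as does the existence of a code of size $334$. Our arguments use the trivial action of the group on both $S$ and $V/S$. They give no information on the groups of odd order or on a single involution.

\appendix
\section{Identification of the groups}\label{app_identify}
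We prove Lemma~\ref{lem_identify}. Matrices act on row vectors, and $e_1,\dots,e_7$ is the standard basis. For each group we take two of the generators printed in \cite[Appendix B]{HKKW} and subtract the identity matrix. The table lists the rows of the resulting maps $a$ and $b$. The third column gives the position of the generator in \cite{HKKW}.
{\small
\[
\begin{array}{lcc|ccccccc}
 & & & e_1&e_2&e_3&e_4&e_5&e_6&e_7\\\hline
G_{4,1}&a&1&1010100&0010010&0001000&0000000&1011100&0001000&0000000\\
       &b&2&1001111&0011010&1011101&0000000&0010010&1011101&0000000\\\hline
G_{4,2}&a&1&0001010&1101111&0001010&1010000&1010000&1010000&0110101\\
       &b&2&1100011&1011010&1100011&1010110&1010110&1010110&1101111\\\hline
G_{4,3}&a&1&0100010&1011100&0100010&1011100&1011100&1011100&0101110\\
       &b&2&1011100&1111110&1011100&1110010&1110010&1111110&1011100\\\hline
G_{4,4}&a&1&0110011&1011010&0111111&1100101&1100101&1101001&0001100\\
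       &b&2&1010110&0110011&1011010&0110011&0110011&0111111&1010110\\\hline
G_{8,2}&a&1&0001111&0111011&0010110&0110100&0101101&0111011&0100010\\
       &b&2&0010110&0110100&0011001&0001111&0101101&0110100&0010110\\\hline
G_{8,3}&a&2&0011001&1100011&1001110&1001110&0101101&1111010&0000000\\
       &b&3&1010111&0011001&0011001&0110100&0000000&1100011&0101101\\\hline
G_{8,9}&a&1&1010011&1010011&1111110&1001010&0101101&0011001&0110100\\
       &b&3&1001010&1100111&1100111&0110100&0000000&1111110&1010011\\\hline
G_{8,10}&a&1&0000000&0110100&0011001&1001010&0101101&1001010&1010011\\
       &b&3&1001010&1100111&1100111&0110100&0000000&1111110&1010011
\end{array}
\]
}
In each case let $S$ be the span of the rows of $a$ and $b$. Both maps vanish on $S$, so the two generators generate $U_T$ with $T=\langle a,b\rangle$.

For $G_{4,1}$, identify $x^2,xy,y^2$ with the images of $e_5,\ e_2,\ e_2+e_3$ in $V/S$. Identify $x^3,x^2y,xy^2,y^3$ with $1011100$, $0010010$, $0011010$, $1000111$. Then $a$ and $b$ are the multiplications by $x$ and $y$.

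For $G_{4,2}$, let $\omega\in\GF_4\setminus\GF_2$. Identify $(1,0),(\omega,0),(0,1)\in W$ with the images of $e_7,e_2,e_4$. Identify $(1,0),(\omega,0),(0,1),(0,\omega)\in S$ with $0110101$, $1101111$, $1010000$, $1010110$. Then $a$ and $b$ are the elements $t=1$ and $t=\omega$ of $T_2$.

In the other six cases $\dim S=3$, and $a$, $b$, $a+b$ all have rank $3$. We use Kronecker's classification of matrix pencils, which holds over every field \cite{Dieu}. The pencil consists of one singular block of size $\varepsilon\times(\varepsilon+1)$ and a regular part of size $3-\varepsilon$ without eigenvalues in $\GF_2\cup\{\infty\}$. So $\varepsilon\in\{0,1,3\}$. The case $\varepsilon=0$ means $b(k_a)=0$. The case $\varepsilon=1$ is $T_3$, where $b(k_a)=a(k_b)\ne0$. The case $\varepsilon=3$ is $T_4$, where $b(k_a)\ne a(k_b)$. The following table completes the proof.
\[
\begin{array}{l|cccc|c}
 & k_a & k_b & b(k_a) & a(k_b) & \text{pencil}\\\hline
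G_{4,3} & e_2+e_4 & e_1+e_7 & 0001100 & 0001100 & T_3\\
G_{4,4} & e_1+e_3+e_7 & e_1+e_7 & 1011010 & 0111111 & T_4\\
G_{8,2} & e_1+e_2+e_4 & e_1+e_7 & 0101101 & 0101101 & T_3\\
G_{8,3} & e_7 & e_5 & 0101101 & 0101101 & T_3\\
G_{8,9} & e_1+e_2 & e_5 & 0101101 & 0101101 & T_3\\
G_{8,10} & e_1 & e_5 & 1001010 & 0101101 & T_4
\end{array}
\]

\section{The remaining groups}\label{app_list}
The $31$ groups of Theorem~\ref{thm_list} are listed below with an upper bound on $A_2(7,4;3;U)$. Generators are given in \cite[Appendix B]{HKKW}.

\begin{center}
\begin{tabular}{l|l}
groups $U$ & upper bound\\\hline
$G_{16,1}$ & $329$, by \cite{HKKW}\\
$G_{14,1}$ & $332$, by \cite{HKKW}\\
$G_{4,4}$, $G_{8,10}$ & $339$, by Theorem~\ref{thm_bounds}\\
$G_{4,3}$, $G_{8,2}$, $G_{8,3}$, $G_{8,9}$ & $349$, by Theorem~\ref{thm_bounds}\\\hline
$G_{1,1}$, $G_{2,1}$, $G_{3,1}$, $G_{3,2}$, $G_{4,5}$, $G_{4,6}$, $G_{4,7}$, $G_{5,1}$, & \\
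$G_{6,1}$, $G_{6,2}$, $G_{6,3}$, $G_{7,1}$, $G_{7,2}$, $G_{8,1}$, $G_{8,4}$, $G_{8,5}$, & no new bound\\
$G_{8,6}$, $G_{8,7}$, $G_{8,8}$, $G_{8,11}$, $G_{9,1}$, $G_{9,2}$, $G_{12,1}$ &
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BKN}
M.~Braun, M.~Kiermaier, and A.~Naki\'c, \emph{On the automorphism group of a binary $q$-analog of the Fano plane}, European J. Combin. \textbf{51} (2016), 443--457.

\bibitem{BR}
M.~Braun and J.~Reichelt, \emph{$q$-analogs of packing designs}, J. Combin. Des. \textbf{22} (2014), 306--321.

\bibitem{Dieu}
J.~Dieudonn\'e, \emph{Sur la r\'eduction canonique des couples de matrices}, Bull. Soc. Math. France \textbf{74} (1946), 130--146.

\bibitem{HKKW}
D.~Heinlein, M.~Kiermaier, S.~Kurz, and A.~Wassermann, \emph{A subspace code of size $333$ in the setting of a binary $q$-analog of the Fano plane}, Adv. Math. Commun. \textbf{13} (2019), 457--475; arXiv:1708.06224.

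\bibitem{HK}
T.~Honold and M.~Kiermaier, \emph{On putative $q$-analogues of the Fano plane and related combinatorial structures}, arXiv:1504.06688.

\bibitem{HKK}
T.~Honold, M.~Kiermaier, and S.~Kurz, \emph{Partial spreads and vector space partitions}, in: Network Coding and Subspace Designs, Springer, 2018, 131--170.

\bibitem{KKW}
M.~Kiermaier, S.~Kurz, and A.~Wassermann, \emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two}, Des. Codes Cryptogr. \textbf{86} (2018), 239--250.

\bibitem{KoKu}
A.~Kohnert and S.~Kurz, \emph{Construction of large constant dimension codes with a prescribed minimum distance}, Lecture Notes in Comput. Sci. \textbf{5393}, Springer, 2008, 31--42.

\bibitem{KK}
R.~K\"otter and F.~R.~Kschischang, \emph{Coding for errors and erasures in random network coding}, IEEE Trans. Inform. Theory \textbf{54} (2008), 3579--3591.

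\bibitem{Kurz26}
S.~Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, arXiv:2611.30333.

\bibitem{LH}
H.~Liu and T.~Honold, \emph{A new approach to the main problem of subspace coding}, arXiv:1408.1181.

\bibitem{NP}
A.~Naki\'c and M.~O.~Pav\v{c}evi\'c, \emph{Tactical decompositions of designs over finite fields}, Des. Codes Cryptogr. \textbf{77} (2015), 49--60.

\end{thebibliography}

\end{document}
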